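\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Spectral sets and curves in the ball]
{Spectral sets and analytic curves in the ball and the symmetrized ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spectral set, Distinguished variety, von Neumann's inequality,
Unit ball, Carath\'eodory--Fej\'er problem, Schwarz reflection}
\subjclass[2020]{47A13, 47A20, 47A25, 32E30, 30H30}

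\begin{abstract}
Agler and McCarthy for the bidisc, and Pal and Shalit for the symmetrized
bidisc, proved that in von Neumann's inequality for a pair of matrices the
maximum can be taken over an algebraic curve. We prove that this is false in
the unit ball of $\C^2$ and in the symmetrized ball, even for pairs that have
a normal boundary dilation. In particular, there are two commuting nilpotent
matrices of size at most six which dilate to a spherical unitary, and for
which no complex analytic curve cuts out a spectral set in the closed ball.
The example comes from a Carath\'eodory--Fej\'er problem. For uncountably many
$t>0$, no function of least supremum norm on the ball with cubic Taylor
polynomial $zw+tz^2w$ is rational, and none is continuous up to the boundary.
\end{abstract}

\maketitle

\section{Introduction and notations}

An inequality of von Neumann type bounds a polynomial in commuting operators
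by its maximum over a compact set. For two commuting matrices this set can
sometimes be taken far thinner than the domain one starts with. The following
two theorems are the basic instances.

\begin{thm}[Agler and McCarthy, \cite{AM}]\label{thm:AM}
If $T_1,T_2$ are commuting contractive matrices without unimodular
eigenvalues, then some algebraic curve $V$, which leaves the bidisc through
the torus, satisfies
\[
\|p(T_1,T_2)\|\le \sup_{V\cap \D^2}|p|\qquad\text{for all polynomials }p.
\]
\end{thm}

\begin{thm}[Pal and Shalit, \cite{PS}]\label{thm:PS}
If the closed symmetrized bidisc $\Gamma$ is a spectral set for a pair of
commuting matrices, then $V\cap\Gamma$ is a complete spectral set for that
pair, for some algebraic curve $V$.
\end{thm}

We ask whether this reduction to a curve is a general feature of two complex
variables. The natural test is the ball, the only bounded symmetric domain in
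$\C^2$ besides the bidisc. We show that the reduction fails for the ball and
for its symmetrization. The following notations are used throughout.

\begin{itemize}
\item $\D$, $\T$, $\B_d$ : the open unit disc, the unit circle, and the open
Euclidean unit ball of $\C^d$;
\item $\pi(z_1,z_2)=(z_1+z_2,z_1z_2)$ : the symmetrization map, so that
$\Gamma=\pi(\overline{\D}^2)$;
\item $\alpha$ : a fixed positive rational number;
\item $\rho(z)=(1-|z|^2)^\alpha$ for $|z|\le 1$;
\item $X_\alpha=\{(z,w)\in\C^2: |z|^2+|w|^{1/\alpha}\le 1\}
=\{(z,w):|z|\le1,\ |w|\le\rho(z)\}$;
\item $\G$ : the space of holomorphic functions $g$ on $\D$ with
$\|g\|_\rho:=\sup_{\D}\rho|g|<\infty$;
\item $Z(g)=\{z\in\D:\rho(z)|g(z)|=1\}$ : the \emph{contact set} of a function
$g$ with $\|g\|_\rho\le1$;
\item $\supp\mu$ : the closed support in $\C$ of a measure $\mu$;
\item $P_{\mathcal H}$ : the orthogonal projection with range $\mathcal H$.
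\end{itemize}
Hyperbolic distances and areas in $\D$ refer to the metric $2|dz|/(1-|z|^2)$.

The set $X_{1/2}$ is the closed ball $\overline{\B}_2$. The \emph{symmetrized
ball} is
\[
\pi(\overline{\B}_2)=\{(s,p):|s|^2+|s^2-4p|\le 2\}.
\]
It is carried onto $X_1$ by the polynomial automorphism
\begin{equation}\label{eq:sym}
(z,w)=\bigl(s/\sqrt2,\ (s^2-4p)/2\bigr).
\end{equation}

Let $T$ be a commuting tuple of operators on a Hilbert space $\mathcal H$. We
call a compact set $K$ a \emph{spectral set} for $T$ if
$\|p(T)\|\le\max_K|p|$ for every polynomial $p$. It is a \emph{complete
spectral set} if the same holds for matrix valued polynomials. The customary
definitions use rational functions. They imply ours, and agree with ours for
polynomially convex sets such as $X_\alpha$. A \emph{normal $\partial
K$-dilation} of $T$ is a commuting normal tuple $N$ on a space containing
$\mathcal H$, with joint spectrum in $\partial K$, such that
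$p(T)=P_{\mathcal H}p(N)|_{\mathcal H}$ for all polynomials $p$. When $K$ is a
closed ball, such an $N$ is called a spherical unitary.

There is a familiar obstruction to the literal analogue of Theorem
\ref{thm:PS}. If a subset of the closed ball is a complete spectral set for
$T$, then $T$ dilates to a spherical unitary by Arveson's theorem \cite{Arv}.
But the closed ball can be a spectral set for a matrix pair with no such
dilation \cite{Pau}. The real question therefore concerns pairs that do have a
dilation. Here the evidence from small cases is positive. Extremal two-point
interpolation problems in a convex domain are extremal on an analytic disc, by
Lempert's theorem \cite{Lem}; see \cite{Ag} for the connection with
$2\times2$ matrices. Kosi\'nski and Zwonek \cite{KZ} showed that analytic
discs also govern three-point problems in the ball.

Our main result is Theorem \ref{thm:main}. It gives commuting matrices
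$T_1,T_2$ of size at most six, with a normal $\partial X_\alpha$-dilation,
such that
\[
V\cap X_\alpha\ \text{ is not a spectral set for }(T_1,T_2)
\]
whenever $V$ is a complex analytic curve in a neighbourhood of $X_\alpha$. The
curve need not be algebraic or irreducible, and the inequality already fails
for scalar polynomials.

The second result, Theorem \ref{thm:CF}, is the function theoretic
counterpart. Solvable finite Pick problems have rational inner solutions on
the bidisc \cite{AMbook} and on the symmetrized bidisc \cite{DKS}. In the ball
we find arbitrarily small $t>0$ for which the Carath\'eodory--Fej\'er problem
with data $zw+tz^2w$ has no rational solution of least norm. It has no
solution of least norm in the ball algebra either.

Both theorems reduce to an extremal problem in $\G$ that depends on a
parameter $t$. We prove that if a curve is a spectral set, then the contact
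set of the extremal function contains a closed curve around the origin.
Schwarz reflection shows that there is at most one such closed curve. The
parameters for which it encloses a given number of zeros form a closed set. An
interval cannot be split into countably many disjoint closed sets, so for some
parameters the closed curve does not exist.

Several ingredients have earlier sources. The passage from annihilating
measures to matrices follows Cole, Lewis and Wermer \cite{CLW}. Amar and
Thomas \cite{AT} used such measures to study interpolation of least norm in
several variables. For $\alpha=1$ the space $\G$ consists of the derivatives
of Bloch functions. In that setting contact sets, and the closed analytic
curves in them, were studied by Cima and Wogen \cite{CW}, Ruscheweyh and
Wirths \cite{RW} and Bonk \cite{Bonk}. Treating a Schwarz reflection as a
dynamical system is an idea of Lee and Makarov \cite{LM}.

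Our results have three limits. They do not classify the domains in which the
reduction to a curve is valid. The argument names no explicit value of $t$.
And the matrices are nilpotent, so Pick problems with distinct nodes are not
settled here.

Section 2 sets up the extremal problem and builds the matrices. Section 3
analyses the contact sets, and Section 4 deduces the two theorems.

\section{An operator model for an extremal problem}

\subsection{Extremal functions and dual measures}

For $t\ge0$ put $q_t(z)=z+tz^2$ and
\[
m_t=\inf\{\|g\|_\rho: g\in\G,\ g=q_t+O(z^3)\}.
\]
This is the norm of $q_t$ in the quotient of $\G$ by a closed subspace of
codimension three. Hence $m_t$ is positive and continuous in $t$.

The Fej\'er means of a function $h\in\G$ are averages of rotations of $h$. So
they are polynomials of norm at most $\|h\|_\rho$, and they converge to $h$
locally uniformly. After correcting their first three coefficients we see that
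the infimum defining $m_t$ may be taken over polynomials.

\begin{defn}
A \emph{dual measure for $t$} is a complex Borel measure $\mu$ on $\D$ such
that
\[
\|\mu\|\le1,\qquad \int z^k\rho\,d\mu=0\quad(k\ge3),\qquad
\int q_t\,\rho\,d\mu\ge m_t .
\]
\end{defn}

\begin{lem}\label{lem:dual}
Let $t\ge0$.
\begin{enumerate}
\item A dual measure for $t$ exists.
\item There is exactly one $g_t\in\G$ with $\|g_t\|_\rho\le1$ and
$m_tg_t=q_t+O(z^3)$. The map $t\mapsto g_t$ is continuous for locally uniform
convergence, and $g_0$ is a multiple of $z$.
\item Every dual measure $\mu$ for $t$ satisfies $\|\mu\|=1$ and
$\rho g_t\mu=|\mu|$. In particular it is carried by $Z(g_t)$, and
$0\notin\supp\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
In $C_0(\D)$ the distance from $\rho q_t$ to $\rho z^3\C[z]$ is $m_t$. So (1)
follows from the Hahn--Banach theorem.

Let $\mu$ be a dual measure. Fej\'er means and dominated convergence give
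\begin{equation}\label{eq:L}
\int h\rho\,d\mu=L(h):=c_0\hat h(0)+c_1\hat h(1)+c_2\hat h(2)\qquad(h\in\G),
\end{equation}
where $\hat h(k)$ are the Taylor coefficients of $h$ and
$c_k=\int z^k\rho\,d\mu$. By Montel's theorem there is a function $g$ with
$\|g\|_\rho\le1$ and $m_tg=q_t+O(z^3)$. For any such $g$ we have
$\int g\rho\,d\mu\ge1$. This forces $\|\mu\|=1$ and $\rho g\mu=|\mu|$. As
$g(0)=0$, the origin is not in $\supp\mu$. Thus (3) holds for every such $g$.

Suppose that two such functions have difference $h\ne0$. Then $h=0$ almost
everywhere with respect to $|\mu|$. Divide $h$ by the highest possible power
of $z$ and multiply by a suitable polynomial. This produces a function in $\G$
of the form $q_t+O(z^3)$ that vanishes almost everywhere. By \eqref{eq:L} we
get $L(q_t)=0$, a contradiction. So $g_t$ is unique.

Continuity in $t$ follows from uniqueness, Montel's theorem and the continuity
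of $m_t$. Finally, Cauchy's estimate gives
$|\hat g(1)|\,\|z\|_\rho\le\|g\|_\rho$ for all $g\in\G$. Hence
$g_0=z/\|z\|_\rho$.
\end{proof}

To a dual measure $\mu$ for $t$ we attach two holomorphic functions on
$\C\setminus(\supp\mu\cup\{0\})$:
\begin{equation}\label{eq:CPhi}
C(z)=\int\frac{\rho(\zeta)\,d\mu(\zeta)}{z-\zeta}
-L_\zeta\Bigl(\frac1{z-\zeta}\Bigr),\qquad
\Phi(z)=\int\frac{d|\mu|(\zeta)}{z-\zeta}
-L_\zeta\Bigl(\frac{g_t(\zeta)}{z-\zeta}\Bigr).
\end{equation}
Here $L_\zeta$ is the functional $L$ of \eqref{eq:L}, applied to a germ at
$\zeta=0$. Both subtracted terms are polynomials in $1/z$.

\begin{lem}\label{lem:cauchy}
The functions $C$ and $\Phi$ vanish for $|z|>1$, and $C$ has a pole at $0$.
Moreover $\Phi=g_tC$ on $\D\setminus(\supp\mu\cup\{0\})$.
\end{lem}

\begin{proof}
For $|z|>1$ apply \eqref{eq:L} to $1/(z-\zeta)$ and to
$g_t(\zeta)/(z-\zeta)$, and use $\rho g_t\mu=|\mu|$. The pole exists because
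$0\notin\supp\mu$ and $L\neq0$. For $z\in\D$ the function
$\zeta\mapsto(g_t(\zeta)-g_t(z))/(z-\zeta)$ belongs to $\G$. Applying
\eqref{eq:L} to it gives $\Phi(z)=g_t(z)C(z)$.
\end{proof}

\subsection{The model pair}

For a compact set $K\subseteq X_\alpha$ define the relatively closed subset
\[
E_K=\{z\in\D:\ (z,w)\in K\text{ for some $w$ with }|w|=\rho(z)\}
\]
of $\D$.

\begin{prop}\label{prop:model}
For every $t\ge0$ there is a commuting pair $T=(T_1,T_2)$, on a Hilbert space
of dimension at most six, with the following properties.
\begin{enumerate}
\item $T_1^3=T_2^2=0$, and $T$ has a normal $\partial X_\alpha$-dilation.
\item If a compact set $K\subseteq X_\alpha$ is a spectral set for $T$, then
some dual measure for $t$ is carried by $E_K$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a dual measure $\mu$ for $t$. Let $\lambda$ be the image of
$|\mu|\times d\theta/2\pi$ under the map
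$(z,\theta)\mapsto(z,\rho(z)e^{i\theta})$. It is a probability measure on
$\partial X_\alpha$. Let $N$ be the pair of multiplications by $z$ and $w$ on
$L^2(\lambda)$.

Let $\mathcal M$ be the closure in $L^2(\lambda)$ of $\C[z,w]$, and let
$\mathcal N$ be the closure of the ideal $I=(z^3,w^2)$. Both spaces are
invariant under $N$. The space $\mathcal H=\mathcal M\ominus\mathcal N$ has
dimension at most six. The compression $T$ of $N$ to $\mathcal H$ is a
commuting pair with $p(T)=P_{\mathcal H}p(N)|_{\mathcal H}$ for all
polynomials $p$. In particular $p(T)=0$ for $p\in I$. This proves (1).

The function $f=wg_t(z)$ has modulus one $\lambda$-almost everywhere. It lies
in $\mathcal M$, since it is a bounded pointwise limit of polynomials. For a
polynomial $h=\sum_kh_k(z)w^k$, Lemma \ref{lem:dual} gives
\[
\langle h,f\rangle=\int h_1\,\overline{g_t}\,\rho^2\,d|\mu|
=\int h_1\rho\,d\mu .
\]
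This vanishes for $h\in I$, so $f$ is a unit vector in $\mathcal H$. With
$p_t=wq_t(z)$ we obtain
\[
\|p_t(T)\|\ge|\langle p_t(T)P_{\mathcal H}1,f\rangle|
=|\langle p_t,f\rangle|\ge m_t .
\]

Now let $K\subseteq X_\alpha$ be a spectral set for $T$. Then
$\max_K|p_t+h|\ge m_t$ for every $h\in I$. By the Hahn--Banach theorem there
is a measure $\kappa$ on $K$ of norm one that annihilates $I$ and satisfies
$\int p_t\,d\kappa\ge m_t$.

Restrict the measure $(w/\rho(z))\,\kappa$ to $\{|z|<1\}$, and let $\mu'$ be
its image under $(z,w)\mapsto z$. Since $w=0$ at the points of $X_\alpha$ with
$|z|=1$, we have
\[
\int h\rho\,d\mu'=\int wh(z)\,d\kappa\qquad(h\in\C[z]).
\]
So $\mu'$ is a dual measure for $t$, and therefore $\|\mu'\|=1$. This is
possible only if $|z|<1$ and $|w|=\rho(z)$ hold $|\kappa|$-almost everywhere.
Thus $\mu'$ is carried by $E_K$.
\end{proof}

\section{Contact sets of extremal functions}

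\subsection{Ovals}

In this subsection $g$ is any nonzero function with $\|g\|_\rho\le1$. Put
$\psi=\log(\rho|g|)$. Then $\psi\le0$, with equality exactly on $Z(g)$. So the
gradient of $\psi$ vanishes on $Z(g)$. Away from the zeros of $g$,
\begin{equation}\label{eq:lap}
\Delta\psi=-\frac{4\alpha}{(1-|z|^2)^2}.
\end{equation}
We write $z=x+iy$.

\begin{lem}\label{lem:local}
There is $\delta\in(0,1/4)$, depending only on $\alpha$, with the following
property. Let $Q=\{|x|\le\delta,\ |y|\le\delta\}$. For each $a\in Z(g)$ there
is an automorphism $\varphi_a$ of $\D$ with $\varphi_a(0)=a$ such that
$Q\cap\varphi_a^{-1}(Z(g))$ is either finite, or is the graph
\[
y=\eta(x),\qquad |x|\le\delta,
\]
of a real analytic function with $|\eta(x)|\le|x|/2$.
\end{lem}

\begin{proof}
For an automorphism $\varphi$ of $\D$, the function
$(g\circ\varphi)(\varphi')^\alpha$ has the same norm as $g$ and has contact
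set $\varphi^{-1}(Z(g))$. So we may assume $a=0$. By \eqref{eq:lap}, a
rotation that diagonalizes the Hessian of $\psi$ at $0$ can be chosen so that
$\psi_{xy}(0)=0$ and $\psi_{yy}(0)\le-2\alpha$.

We have $|g(0)|=1$, and $|g|\le(4/3)^\alpha$ for $|z|\le1/2$. Cauchy's
estimates therefore bound the third derivatives of $\psi$ on a disc about $0$,
with radius and bound depending only on $\alpha$. Choose $\delta$ so that
$\psi_{yy}\le-\alpha$ and $|\psi_{xy}|\le\alpha/2$ on $Q$.

Then $|\psi_y(x,0)|\le\alpha|x|/2$. Hence $\psi_y(x,\cdot)$ has exactly one
zero $\eta(x)$ in $[-\delta,\delta]$, and $|\eta(x)|\le|x|/2$. The function
$\eta$ is real analytic by the implicit function theorem, and its graph
contains $Q\cap Z(g)$. Finally, the analytic function $\psi(x,\eta(x))$ either
has finitely many zeros in $[-\delta,\delta]$ or vanishes identically.
\end{proof}

By the lemma, the components of $Z(g)$ form a locally finite family in $\D$.
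Each of them is a point, an analytic Jordan curve, or a properly embedded
analytic open arc. We call the Jordan curves the \emph{ovals} of $g$.

\begin{lem}\label{lem:oval}
Suppose that $g(0)=0$.
\begin{enumerate}
\item If a compact subset of $Z(g)$ separates $0$ from $\infty$, then an oval
of $g$ surrounds $0$.
\item If an oval of $g$ surrounds $0$ and encloses $n$ zeros of $g$, counted
with multiplicity, then it lies within hyperbolic distance
$2\pi n/(\alpha\delta^2)$ of $0$.
\end{enumerate}
\end{lem}

\begin{proof}
A compact subset of $Z(g)$ lies in a finite disjoint union of points, compact
arcs and ovals. If this union separates two points, then so does one of its
members. Points and arcs do not separate the plane, so (1) follows.

Let $\gamma$ be an oval as in (2), and let $O$ be its inside. The normal
derivative of $\psi$ vanishes on $\gamma$. Green's formula and \eqref{eq:lap}
then show that $O$ has hyperbolic area $2\pi n/\alpha$.

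Let $D$ be the hyperbolic diameter of $\gamma$. Since $\gamma$ is connected,
it contains at least $D/4$ points at mutual distance at least $4$. For these
points $a$ the sets $\varphi_a(Q)$ are disjoint. One of the two components of
$\varphi_a(Q)\setminus\gamma$ lies in $O$. It contains the image of one of the
triangles $\{|x|<\pm y<\delta\}$, so its hyperbolic area is at least
$4\delta^2$. Hence $D\delta^2\le2\pi n/\alpha$. The origin lies on a geodesic
segment with end points on $\gamma$, so every point of $\gamma$ is within
distance $D$ of $0$.
\end{proof}

The equation $\nabla\psi=0$ reads $(1-|z|^2)g'=2\alpha\bar zg$. On $Z(g)$ it
gives
\begin{equation}\label{eq:den}
zg'+2\alpha g=\frac{2\alpha g}{1-|z|^2}\neq0 .
\end{equation}
Define a meromorphic function on $\D$ by
\begin{equation}\label{eq:S}
S=\frac{g'}{zg'+2\alpha g},\qquad\text{so that}\qquad
\frac{g'}{g}=\frac{2\alpha S}{1-zS}.
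\end{equation}
Then
\begin{equation}\label{eq:schwarz}
S(z)=\bar z\qquad(z\in Z(g)).
\end{equation}
Thus near every arc of $Z(g)$ the single map $\sigma=\overline S$ is the
Schwarz reflection in that arc. In particular it exchanges the two sides of
the arc.

\begin{lem}\label{lem:nested}
No oval of $g$ lies inside another oval of $g$.
\end{lem}

\begin{proof}
Suppose that an oval $\gamma'$ lies in the inside $O$ of an oval $\gamma$.
Points of $O$ close to $\gamma$ are mapped by $\sigma$ out of $O$.

Let $U$ be the component of $O\cap\sigma^{-1}(O)$ that contains $\gamma'$.
Then $\overline U\subset O$. So $\sigma:U\to O$ is a proper antiholomorphic
map, and hence it is onto. The meromorphic function $\sigma\circ\sigma$ on $U$
is the identity on $\gamma'$, and therefore on all of $U$. Consequently
\[
\sigma(O)=\sigma(\sigma(U))=U\subset O .
\]
This contradicts the behaviour of $\sigma$ near $\gamma$.
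\end{proof}

\subsection{Exceptional parameters}

\begin{defn}
A parameter $t\ge0$ is \emph{exceptional} if no oval of $g_t$ surrounds the
origin.
\end{defn}

We use the following theorem of Sierpi\'nski \cite{Sie}. If a compact interval
is the union of countably many pairwise disjoint closed sets, then only one of
these sets is nonempty.

\begin{thm}\label{thm:exc}
For every $\varepsilon>0$ the interval $(0,\varepsilon)$ contains uncountably
many exceptional parameters.
\end{thm}

\begin{proof}
For $n\ge1$ let $A_n$ be the set of $t\ge0$ for which some oval of $g_t$
surrounds $0$ and encloses exactly $n$ zeros of $g_t$. Since $g_t(0)=0$, the
union of the $A_n$ is the set of parameters that are not exceptional. Two
different ovals of one function around $0$ would be nested. So the sets $A_n$
are pairwise disjoint, by Lemma \ref{lem:nested}.

We claim that $A_n$ is closed. Let $t_k\in A_n$ tend to $t$, and let
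$\gamma_k$ be the corresponding ovals. By Lemma \ref{lem:oval} they lie in a
fixed compact subset of $\D$. After passing to a subsequence, they converge in
the Hausdorff metric to a compact connected set $\gamma$. Since
$g_{t_k}\to g_t$ locally uniformly, we have $\gamma\subseteq Z(g_t)$. In
particular $0\notin\gamma$. A path from $0$ to $\infty$ that avoids $\gamma$
would avoid $\gamma_k$ for large $k$, which is impossible. Hence $\gamma$ is
an oval of $g_t$ that surrounds $0$.

Take a closed annular neighbourhood $W\subset\D$ of $\gamma$ on which $g_t$
has no zero. The bounded component of $\C\setminus W$ contains $0$. For large
$k$, the function $g_{t_k}$ has no zero in $W$, and it has as many zeros as
$g_t$ in this component. Also $\gamma_k$ lies in $W$ and surrounds $0$, so it
surrounds the whole component. Thus $\gamma$ encloses $n$ zeros of $g_t$, and
$t\in A_n$.

Next we show that $A_1=\{0\}$. The function $g_0$ is a multiple of $z$, and
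its contact set is a circle about $0$. So $0\in A_1$. Conversely, let
$t\in A_1$, write $g=g_t$, and let $\gamma$ be its oval around $0$. By
\eqref{eq:den} and the argument principle, $zg'+2\alpha g$ has exactly one
zero inside $\gamma$. This zero is the origin. So $zS$ is holomorphic inside
$\gamma$. It is real on $\gamma$ by \eqref{eq:schwarz}, and is therefore
constant. By \eqref{eq:S} the function $g$ is a monomial, which means that
$t=0$.

Suppose that $[0,\varepsilon]$ contained only countably many exceptional
parameters. These points and the sets $A_n\cap[0,\varepsilon]$ would partition
$[0,\varepsilon]$ into countably many closed sets, one of which is $\{0\}$.
This contradicts Sierpi\'nski's theorem.
\end{proof}

\subsection{Supports of dual measures}

Even without an oval, the origin might be enclosed by arcs of the contact set
that meet on $\T$. We show that such arcs cannot support a dual measure if
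they belong to a subanalytic curve. We need two standard facts, for which see
\cite{BM}.

\begin{enumerate}
\item[(a)] A linear projection of a bounded semianalytic set is subanalytic,
and the projection does not increase dimension.
\item[(b)] Let $E$ be a bounded subanalytic subset of $\C$ of dimension at
most one. Then $\overline E\setminus E$ is finite. Moreover $\overline E$ is a
union of finitely many points and arcs, and the arcs meet only at end points.
Each arc is the image of $[0,1]$ under an injective map that is real analytic
on the closed interval.
\end{enumerate}

\begin{thm}\label{thm:support}
Let $t$ be exceptional and let $\mu$ be a dual measure for $t$. Then
\begin{enumerate}
\item $\mu$ is not carried by a compact subset of $\D$;
\item $\mu$ is not carried by a set $E\subset\D$ that is subanalytic in $\C$
and has dimension at most one.
\end{enumerate}
\end{thm}

\begin{proof}
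Write $g=g_t$ and $Z=Z(g)$, and let $C$ and $\Phi$ be as in \eqref{eq:CPhi}.
By Lemma \ref{lem:cauchy}, the set $\supp\mu$ separates $0$ from $\infty$. So
(1) follows from Lemma \ref{lem:oval}(1). We now suppose that $\mu$ is carried
by a set $E$ as in (2), and derive a contradiction in four steps.

\smallskip
\emph{Step 1: two contact arcs end at one point of $\T$.}
Decompose $\overline E$ as in (b). The set $\overline E\cap\T$ is finite, so
we may assume that the arcs meet $\T$ only at end points. Since $\rho^2|g|^2$
is real analytic in $\D$, there are two kinds of arcs. Either the part of the
arc in $\D$ lies in $Z$, or it meets $Z$ in a set with no accumulation point
in $\D$. Let $G$ be the union of the arcs of the first kind. Then
$\supp\mu\subseteq G\cup F$, where $F$ is a countable compact set and
$0\notin G\cup F$.

Let $O$ be the component of $\C\setminus G$ that contains $0$. The open set
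$O\setminus F$ is connected, and $C$ has a pole in it. Hence
\begin{equation}\label{eq:nonzero}
C\text{ does not vanish identically on any nonempty open subset of }
O\setminus F .
\end{equation}
In particular $O$ is not the unbounded component, so $O\subseteq\D$. If
$\partial O$ were contained in $\D$, then Lemma \ref{lem:oval}(1) would give an
oval around $0$. So $\partial O$ meets $\T$. The rest of the proof is invariant
under rotation, and we assume that $1\in\partial O$.

Each arc of $G$ that ends at $1$ meets every small circle about $1$ exactly
once. If there were only one such arc, then a small disc about $1$ with $G$
removed would be connected. It would meet both $O$ and $\{|z|>1\}$, which is
impossible. So two different arcs $\gamma_1,\gamma_2$ of $G$ end at $1$.

\smallskip
\emph{Step 2: the contact set near $1$.}
Let $\chi$ be an analytic parametrization of $\gamma_1$ with $\chi(0)=1$. Let
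$k$ be the order of the zero of $1-\chi$ at $0$. Solving $z=\chi(u)$ expresses
$u$, and hence $\overline{\chi(u)}$, along $\gamma_1$ as a convergent power
series in $(1-z)^{1/k}$. Here and below we use principal branches. By
\eqref{eq:schwarz} and the identity theorem, this series equals $S(z)$ for all
$z\in\D$ near $1$. Therefore
\begin{equation}\label{eq:puiseux}
1-zS(z)=c(1-z)^\beta(1+o(1))\qquad(z\to1)
\end{equation}
with $c\ne0$ and $\beta$ rational.

Write $1-z=re^{i\theta}$ with $|\theta|<\pi/2$. As $z\to1$ in $Z$, equations
\eqref{eq:schwarz} and \eqref{eq:puiseux} give
\begin{equation}\label{eq:asym}
r(2\cos\theta-r)=1-|z|^2=c\,r^\beta e^{i\beta\theta}(1+o(1)).
\end{equation}
In particular $\beta\ge1$. Consider points $z,z'\in Z$ with the same small
value of $r$.

If $\beta=1$, then \eqref{eq:asym} shows that $e^{i\theta}\to\bar c/|c|$. So
$|z-z'|=o(r)$.

If $\beta>1$, then $|\theta|\to\pi/2$ and
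$|\cos\theta-\cos\theta'|=o(r^{\beta-1})$. So $|z-z'|=o(r^\beta)$, provided
that $\theta$ and $\theta'$ have the same sign.

In both situations $|z-z'|=o(1-|z|^2)$. Hence the hyperbolic distance between
$z$ and $z'$ tends to $0$ with $r$. If $z\in\gamma_j$ and $r$ is small, then
Lemma \ref{lem:local} joins $z'$ to $z$ by an arc of $Z$ inside
$\varphi_z(Q)$. This arc stays close to $1$, and $Z$ is a one-dimensional
manifold along $\gamma_j$. So $z'\in\gamma_j$.

Since $\gamma_1\ne\gamma_2$, we conclude the following. We have $\beta>1$. The
angle $\theta$ tends to $\pi/2$ along one of the two arcs and to $-\pi/2$
along the other. And every point of $Z$ near $1$ lies on
$\gamma_1\cup\gamma_2$.

\smallskip
\emph{Step 3: $\Phi$ vanishes to infinite order along the radius.}
Taking arguments in \eqref{eq:asym} along the two arcs gives
$ce^{\pm i\beta\pi/2}>0$. Hence $\beta$ is an even integer, $\beta\ge2$, and
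$c$ is real. By \eqref{eq:S} and \eqref{eq:puiseux},
\[
\log|g(x)|=\frac{2\alpha}{c(\beta-1)}\,(1-x)^{1-\beta}(1+o(1))
\qquad(x\uparrow1).
\]
Since $\rho|g|\le1$, we must have $c<0$.

The two arcs are tangent to $\T$. So the distance from $x$ to $\supp\mu$ is
comparable to $1-x$, and $C(x)=O((1-x)^{-1})$. By Lemma \ref{lem:cauchy},
\begin{equation}\label{eq:flat}
\Phi(x)=g(x)C(x)=O((1-x)^M)\qquad(x\uparrow1)\quad\text{for every }M .
\end{equation}

\smallskip
\emph{Step 4: $\Phi$ vanishes to at most finite order.}
The curve $\gamma_1\cup\gamma_2$ divides a small disc about $1$ into two
sides, and both are disjoint from $G\cup\supp\mu$. One side meets $\{|z|>1\}$.
On this side $\Phi=0$, and it is disjoint from $O$. The other side, which
contains the points $x<1$ near $1$, therefore lies in $O$. By
\eqref{eq:nonzero} and Lemma \ref{lem:cauchy}, the function $\Phi$ is not
identically zero there.

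Introduce the coordinate
\[
\xi(z)=\frac{z-S(z)}{2i}.
\]
The power series for $S$ defines $\xi$ near $1$ in the sector
$|\arg(1-z)|<3\pi/4$. Since $\beta\ge2$, we have $\xi(z)=i(1-z)(1+o(1))$ and
$\xi'(z)=-i+o(1)$ there. So $\xi$ has a bi-Lipschitz holomorphic inverse
$z(\xi)$, defined on a neighbourhood of a set
$\{0<|\xi|<r_1,\ \im\xi\ge0\}$. On $\gamma_1\cup\gamma_2$ we have $\xi=\im z$.
Thus the two arcs correspond to the two halves of the real axis, and the upper
half-disc corresponds to the side that lies in $O$. Put
\[
H(\xi)=\Phi(z(\xi))\,z'(\xi).
\]

Fix a small real $\xi_0\ne0$. The kernel
$z'(\xi)/(z(\xi)-z(u))-1/(\xi-u)$ is holomorphic near $(\xi_0,\xi_0)$. So for
non-real $\xi$ near $\xi_0$,
\[
H(\xi)=\int\frac{d\nu(u)}{\xi-u}+h(\xi).
\]
Here $h$ is holomorphic near $\xi_0$, and $\nu$ is the image on the real axis
of the part of $|\mu|$ near $z(\xi_0)$. We know that $H=0$ below the axis.
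Since $\nu$ is a real measure, it follows that
$H(\xi)=h(\xi)-\overline{h(\bar\xi)}$ above the axis.

Hence the restriction of $H$ to the upper half-disc has continuous, purely
imaginary boundary values on the punctured diameter. By reflection it extends
to a holomorphic function $\widetilde H\not\equiv0$ on a punctured disc about
$0$.

From \eqref{eq:CPhi} we have $\widetilde H(\xi)=O(|\im\xi|^{-1})$. So the
subharmonic function $|\widetilde H|^{1/2}$ is integrable near $0$. The
sub-mean value inequality on the disc with centre $\xi$ and radius $|\xi|/2$
gives $\widetilde H(\xi)=O(|\xi|^{-4})$. Thus $\widetilde H$ is meromorphic at
$0$. It follows that $|\widetilde H(\xi)|\ge|\xi|^{M_0}$ for some $M_0$ and
all small $\xi\neq0$. Taking $\xi=\xi(x)$ with $x\uparrow1$ contradicts
\eqref{eq:flat}.
\end{proof}

\section{Failure of the von Neumann type inequality on curves}

\subsection{Matrix pairs with no spectral curve}

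\begin{thm}\label{thm:main}
For every rational $\alpha>0$ there are commuting matrices $T_1,T_2$ of size
at most six, with $T_1^3=T_2^2=0$, such that the following hold.
\begin{enumerate}
\item The pair $(T_1,T_2)$ has a normal $\partial X_\alpha$-dilation. In
particular $X_\alpha$ is a complete spectral set for it.
\item Let $V$ be a complex analytic set of dimension at most one in a
neighbourhood of $X_\alpha$, with $V\cap X_\alpha\neq\emptyset$. Then there is
a scalar polynomial $p$ with
\[
\|p(T_1,T_2)\|>\max_{V\cap X_\alpha}|p| .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Choose an exceptional $t$ by Theorem \ref{thm:exc}, and let $T$ be the pair
given by Proposition \ref{prop:model}. Only (2) remains to be proved.

Since $\alpha$ is rational, the set
\[
Y=V\cap\{|z|<1,\ |w|=\rho(z)\}
\]
is bounded and semianalytic. If it had real dimension two, it would contain a
nonconstant analytic disc. On that disc $-\alpha\log(1-|z|^2)=-\log|w|$ would
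be harmonic. Then $z$ would be constant, hence so would $|w|$, and hence so
would $w$. Therefore $Y$ has dimension at most one.

Let $K=V\cap X_\alpha$. The set $E_K$ is the projection of $Y$ to the
$z$-plane. By (a) it is subanalytic of dimension at most one. By Theorem
\ref{thm:support} it carries no dual measure for $t$. Proposition
\ref{prop:model} now shows that $K$ is not a spectral set for $T$.
\end{proof}

\begin{cor}\label{cor:ball}
Let $X$ be the symmetrized ball $\pi(\overline{\B}_2)$, or the closed ball
$\overline{\B}_d$ with $d\ge2$. There is a commuting tuple of matrices of size
at most six which has a normal $\partial X$-dilation, and for which $V\cap X$
is not a spectral set for any complex analytic curve $V$ in a neighbourhood of
$X$.
\end{cor}

\begin{proof}
For the symmetrized ball take $\alpha=1$ and use the automorphism
\eqref{eq:sym}.

For $\overline{\B}_d$ take $\alpha=1/2$ and the tuple $(T_1,T_2,0,\dots,0)$.
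Suppose that $V\cap\overline{\B}_d$ is a spectral set for it. Then the
projection $K$ of this set to the first two coordinates is a spectral set for
$(T_1,T_2)$. A point of $\overline{\B}_d$ that projects to $\partial\B_2$ lies
in $\C^2\times\{0\}$. So $E_K=E_{K'}$, where $K'$ is the intersection of
$\overline{\B}_2$ with the analytic set $V\cap(\C^2\times\{0\})$. As in the
previous proof, $E_{K'}$ carries no dual measure for $t$. This contradicts
Proposition \ref{prop:model}.
\end{proof}

\subsection{A Carath\'eodory--Fej\'er problem with no regular extremal}

\begin{thm}\label{thm:CF}
Let $\alpha>0$ be rational and let $\varepsilon>0$. For uncountably many
$t\in(0,\varepsilon)$ the following holds. Consider the bounded holomorphic
functions on the interior of $X_\alpha$ whose Taylor polynomial of degree
three at the origin is
\[
zw+tz^2w .
\]
Among them the least supremum norm is attained. No function that attains it
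extends continuously to $X_\alpha$, and none is rational.
\end{thm}

\begin{proof}
Let $t$ be exceptional, and let $f=\sum_kf_k(z)w^k$ have the given Taylor
polynomial. Then $f_1=q_t+O(z^3)$. Cauchy's estimate in the variable $w$ gives
$\|f\|_\infty\ge\|f_1\|_\rho\ge m_t$. The function $m_twg_t(z)$ attains this
bound. By Lemma \ref{lem:dual}, every $f$ that attains it has $f_1=m_tg_t$.

Suppose that such an $f$ is continuous on $X_\alpha$. The function
\[
(z,w)\mapsto\frac1{2\pi}\int_0^{2\pi}f(z,e^{i\theta}w)\,e^{-i\theta}\,d\theta
\]
is then continuous on $X_\alpha$. It vanishes where $w=0$, and it equals
$wf_1(z)$ for $|z|<1$. Hence $\rho|g_t|\to0$ as $|z|\to1$, and $Z(g_t)$ is
compact. Since $Z(g_t)$ carries a dual measure, this contradicts Theorem
\ref{thm:support}(1).

Suppose instead that $f$ is rational. Then $g_t$ is rational, so $Z(g_t)$ is
semialgebraic. It has dimension at most one by Lemma \ref{lem:local}. This
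contradicts Theorem \ref{thm:support}(2).
\end{proof}

\begin{rem}
For $\alpha=1$ the same argument gives a statement in one variable. If $t$ is
exceptional, the unique function of least Bloch seminorm with expansion
$z^2/2+tz^3/3+O(z^4)$ does not belong to the little Bloch space.
\end{rem}

The proof also shows where the ball differs from the bidisc. For the bidisc
the weight is $\rho\equiv1$, and the extremal functions are finite Blaschke
products. Their modulus reaches one only on $\T$. As the data vary, a zero can
run into $\T$ and disappear, so one family of curves can pass continuously
into another. In the ball the contact set lies inside $\D$, where the extremal
functions form a normal family, and no zero can approach it. The number of
zeros inside an oval therefore survives every limit, and it cannot change
along an interval of parameters unless the oval is lost on the way.

\end{document}
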